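# Exact equation of state of a cluster-forming lattice gas with weak long-range repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equation of state of a lattice gas with nearest-neighbour attraction and Yukawa repulsion is derived in the limit of a small repulsion amplitude $A$, where the clusters are large. Fluctuations on all length scales are included. In $d=2,3$, and at every temperature below the critical point of the attraction, the correction to the van der Waals free energy is $A^{1/d}$ times the ground-state energy of a sharp-interface functional. The error is $o(A^{1/d})$, uniformly in the density and in the screening length. The gas–liquid plateau survives at this order if and only if the first moment of the repulsion does not exceed a threshold set by the surface tension. For a monolayer the threshold is explicit, and below it a first-order transition is proved at small nonzero $A$.

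**PACS:** 05.50.+q, 64.10.+h, 64.60.De, 64.75.Yz

## 1. Introduction

Experiments on proteins and on colloid–polymer mixtures [1,2], as well as simulations [3], show that short-range attraction combined with long-range repulsion (SALR) can replace condensation by the formation of finite clusters. The equation of state (EOS) of such a system depends on a sum over the positions, sizes and shapes of the clusters, which is absent from mean-field (MF) theory.

Ciach and Patsahan [4] estimated this sum for the disordered phase in the Hartree approximation of Brazovskii [5]. For large clusters they found a mechanical instability far above the MF critical temperature, and they related it to the negative zeroth moment of the potential. Their derivation assumes fluctuations of small amplitude, and for large clusters its two versions disagree. They left open the EOS of the ordered cluster phases, and the question of whether the gas–liquid separation is stable. The theory was later improved [6,7] and applied to lattice gases [8], but its error remains uncontrolled.

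Exact results are more limited. Lebowitz and Penrose [9] obtained the free energy in the limit of an infinitely long-ranged repulsion and anticipated a fine mixture of gas and liquid, whose structure does not enter their formula. Such mixtures are usually modelled by a surface energy plus a Coulomb or Yukawa energy [10–12]. Functionals of this type have been analysed rigorously [13–15], and so have lattice ground states [16]. At positive temperature, phase separation is known to survive a sufficiently small perturbation with finite first moment when the temperature is low [17], and to be destroyed by a slowly decaying repulsion [18]. We are not aware of a derivation of the sharp-interface EOS from a microscopic Hamiltonian at positive temperature.

In this work we give such a derivation for the SALR lattice gas. We make no assumption about the amplitude of the fluctuations or the symmetry of the phase, and we take the thermodynamic limit first. The only small parameter is the amplitude of the repulsion, so the result is asymptotically exact for large clusters, the case in which the approximation of [4] is least reliable.

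Section 2 introduces the model and the published results that we use. The EOS is derived in section 3. In section 4 we obtain the criterion for gas–liquid separation and apply it to a bulk system and to a monolayer. Section 5 contains a summary.

## 2. Short summary of the microscopic and sharp-interface descriptions

We consider occupation numbers $n_x\in\{0,1\}$ on $\mathbb Z^d$, $d=2,3$, with the Hamiltonian

$$
H=-4J\sum_{\langle xy\rangle}n_xn_y+\frac12\sum_{x,y}w(x-y)\,n_xn_y,\qquad w(x)=A\,\frac{e^{-\gamma|x|}}{|x|}. \tag{2.1}
$$

Here $w(0)=0$, $J,A>0$ and $0<\gamma\le1$. We set $k_B=1$, $\beta=1/T$ and $\alpha=\sum_xw(x)$.

For $A=0$ this is the Ising model with spins $\sigma_x=2n_x-1$, which serves as the reference system. We fix $0<T<T_c$, where $T_c$ is its critical temperature. Let $f_0(\rho)$ be its free energy per site and $m$ its spontaneous magnetization. Gas and liquid, with states $\nu^-$ and $\nu^+$, coexist at the chemical potential $\mu_0=-4dJ$ and at a pressure $P_0$. Their densities are $\rho_g=(1-m)/2$ and $\rho_l=(1+m)/2$. Between these densities $f_0=\mu_0\rho-P_0$, and outside this interval $f_0$ is strictly convex.

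Every translation-invariant Gibbs state at $\mu_0$ is a mixture of $\nu^\pm$ [19,21]. The surface tension $\tau(\hat n)$ is a positive, continuous, even function of the normal $\hat n$, and we denote its minimum by $\tau_*$.

By the Gibbs variational principle [19], the free energy per site of the model (2.1) is

$$
f(\rho)=f_0(\rho)+\tfrac12\alpha\rho^2+\Delta(\rho,\gamma), \tag{2.2}
$$

$$
\Delta(\rho,\gamma)=\min_\nu\Big\{F_0(\nu)-f_0(\rho)+\frac12\sum_xw(x)G_\nu(x)\Big\}. \tag{2.3}
$$

The minimum is over translation-invariant states of density $\rho$. Here $G_\nu(x)=\langle n_0n_x\rangle_\nu-\rho^2$, and $F_0(\nu)\ge f_0(\rho)$ is the attractive energy per site minus $T$ times the entropy per site. The first two terms of (2.2) are the van der Waals free energy of [9]. The term $\Delta$ is the fluctuation contribution that we wish to find.

We introduce

$$
\ell=A^{-1/d},\qquad \kappa=\gamma\ell,\qquad \theta=\frac{\rho-\rho_g}{m}, \tag{2.4}
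$$

with $\theta=0$ for $\rho<\rho_g$ and $\theta=1$ for $\rho>\rho_l$. Then $w(x)=\ell^{-d-1}Y(x/\ell)$, where $Y(r)=e^{-\kappa|r|}/|r|$. The integral $a=\int Y$ equals $2\pi/\kappa$ for $d=2$ and $4\pi/\kappa^2$ for $d=3$. At fixed $\kappa$ we have $\ell\alpha\to a$ as $A\to0$.

Our main input is the surface-order large deviation principle for the Ising model. It is due to Cerf and Pisztora [20], and their hypotheses hold for all $T<T_c$ by the results of Bodineau [21]. For $d=2$ see [22].

We use the following consequence, which is obtained by Varadhan's lemma. Let $\Lambda$ be a cube of $L^d$ sites with plus boundary conditions. Let $u_\sigma$ be the spin configuration, rescaled to a piecewise constant function on $Q=[0,N)^d$. If $\Phi$ is a weakly continuous functional on $\{u\in L^2(Q):|u|\le1\}$, then

$$
\lim_{L\to\infty}\frac{T}{(L/N)^{d-1}}\ln\Big\langle e^{-\beta(L/N)^{d-1}\Phi(u_\sigma)}\Big\rangle^+_\Lambda=-\min_{B\subset Q}\Big[\int_{\partial B}\tau(\hat n)+\Phi(m-2m\mathbf 1_B)\Big]. \tag{2.5}
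$$

The sets $B$ have finite perimeter. Their reduced boundary $\partial B$ includes the part lying on $\partial Q$.

Now let $E\subset\mathbb R^d$ be a periodic set of finite perimeter per cell, with a cubic cell $Q$ of any side $N$. Let $\mathcal P_\tau(E)$ be the integral of $\tau$ over its boundary, per unit volume. We define

$$
e(\theta,\kappa)=\inf_E\Big\{\mathcal P_\tau(E)+\frac{m^2}{2N^d}\int_Q\!dr\!\int_{\mathbb R^d}\!dr'\,Y(r-r')\,[\mathbf 1_E(r)-\theta][\mathbf 1_E(r')-\theta]\Big\}, \tag{2.6}
$$

where the infimum is over sets of volume fraction $\theta$. This is the ground-state energy density of the screened sharp-interface Ohta–Kawasaki functional, with anisotropic surface tension.

Since $Y(r)=\int_\kappa^\infty e^{-s|r|}ds$ and $e^{-s|r|}$ is positive definite, $e$ is nonnegative and nonincreasing in $\kappa$. Expanding the product in (2.6) gives

$$
e=\tfrac12m^2a\,\theta(1-\theta)+g(\theta),\qquad g(\theta)=\inf_EI(E), \tag{2.7}
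$$

where

$$
I(E)=\mathcal P_\tau(E)-\frac{m^2}{2}\mathcal N(E),\qquad \mathcal N(E)=\frac1{N^d}\int_{E\cap Q}\int_{\mathbb R^d\setminus E}Y(r-r')\,dr'\,dr .
$$

The function $g$ is convex. To see this, cut a cube of large side $N$ by a plane, fill the two parts with two given periodic patterns, and repeat the cube periodically. The position of the plane can be adjusted to produce any prescribed intermediate volume fraction. Because $Y$ has a finite first moment, $I$ differs from the corresponding convex combination by $O(1/N)$.

As $g(0)=g(1)=0$, convexity gives $g\le0$. Therefore

$$
0\le e(\theta,\kappa)\le\tfrac12m^2a\,\theta(1-\theta), \tag{2.8}
$$

and $g$ is continuous on $[0,1]$.

## 3. Exact results for the free energy, chemical potential and pressure

In this section we prove that, at fixed $T<T_c$ and for $A\to0$,

$$
\boxed{\;f(\rho)=f_0(\rho)+\tfrac12\alpha\rho^2+A^{1/d}\,e\big(\theta,\gamma A^{-1/d}\big)+o\big(A^{1/d}\big)\;} \tag{3.1}
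$$

*uniformly in $0\le\rho\le1$ and $0<\gamma\le1$.*

For $\kappa$ of order one, the system can be divided into nearly independent boxes. This fails for $\kappa\to0$, where each cluster interacts with a diverging number of others. We therefore first control the dependence on $\gamma$.

### 3.1. Dependence on the screening length

We show that for all $A$, $T$, $\rho$ and $0<\gamma<\gamma'\le1$,

$$
-\frac A8(\gamma'-\gamma)\le\Delta(\rho,\gamma)-\Delta(\rho,\gamma')\le dJ(\gamma'-\gamma). \tag{3.2}
$$

For $x\ne0$ we have $w_\gamma(x)-w_{\gamma'}(x)=A\int_\gamma^{\gamma'}e^{-s|x|}ds$. Positive definiteness gives $\sum_xe^{-s|x|}G_\nu(x)\ge0$, and the term $x=0$ of this sum is at most $1/4$. Inserting this in (2.3) proves the left inequality. Taking $\gamma'=1$ and using $|G_\nu|\le1/4$, we also obtain, for every $\nu$,

$$
\frac12\sum_xw(x)G_\nu(x)\ge-CA,\qquad\text{and hence}\qquad \Delta\ge-CA, \tag{3.3}
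$$

with $C$ independent of $\gamma$.

For the right inequality we cut the state into random pieces. Averaging over random partitions is a known device for Coulomb systems [23]. Here we choose a partition that changes one Yukawa potential exactly into another.

Put $\delta=\gamma'-\gamma$. Consider a stationary isotropic Poisson process of hyperplanes, such that a segment of length $r$ meets $\delta r$ of them on average. Let $\nu$ be a minimizer for $\gamma'$. Fill each cell of the resulting partition with an independent sample of $\nu$, restricted to that cell.

The new state $\nu'$ is translation invariant and has density $\rho$. Two sites at separation $x$ share a cell with probability $e^{-\delta|x|}$, and otherwise they are independent. Thus

$$
G_{\nu'}(x)=e^{-\delta|x|}G_\nu(x),\qquad w_\gamma G_{\nu'}=w_{\gamma'}G_\nu . \tag{3.4}
$$

The attractive energy per site increases by $4J(1-e^{-\delta})\sum_{i=1}^dG_\nu(e_i)\le dJ\delta$, where $e_i$ are the lattice unit vectors.

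The entropy does not decrease. Indeed, the entropy of a finite set of sites under $\nu'$ is at least its entropy conditioned on the hyperplanes. The latter is the average of the sum of the $\nu$-entropies of the pieces. By subadditivity, this sum is at least the $\nu$-entropy of the whole set.

Using $\nu'$ as a trial state for $\gamma$ in (2.3) completes the proof of (3.2).

### 3.2. Screening length proportional to the cluster size

We now fix $\kappa>0$ and let $\ell\to\infty$. In spin variables, $H-\mu\sum_x n_x$ equals, up to a constant,

$$
-J\sum_{\langle xy\rangle}\sigma_x\sigma_y-h\sum_x\sigma_x+W,\qquad W=\frac18\sum_{x,y}w(x-y)\sigma_x\sigma_y, \tag{3.5}
$$

where $h=(\mu-\mu_0)/2-\alpha/4$. Let $p_A(h)$ be the pressure of (3.5), and let $p_0$ be its value for $A=h=0$. We first find the limit of the convex function

$$
\Pi_A(\eta)=\ell\,[p_A(\eta/\ell)-p_0].
$$

Divide the lattice into cubes $\Lambda$ of side $L=\lfloor N\ell\rfloor$. Remove all couplings between different cubes, and give each cube plus boundary conditions for the attraction. Since $\sum_x|x|w(x)\le C\kappa^{-d}$, the energy changes by at most $C_\kappa L^{d-1}$ per cube. Doing the same for $p_0$, we obtain

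$$
\Pi_A(\eta)=\frac{\ell T}{L^d}\ln\Big\langle\exp\Big[-\beta\Big(W_\Lambda-\frac\eta\ell\sum_{x\in\Lambda}\sigma_x\Big)\Big]\Big\rangle^+_\Lambda+O(1/N), \tag{3.6}
$$

where $W_\Lambda$ contains the pairs inside $\Lambda$.

The rescaled lattice kernel converges to $Y(r-r')$ in $L^1(Q\times Q)$. The expression in round brackets therefore equals $(L/N)^{d-1}[\Phi(u_\sigma)+o(1)]$, uniformly in $\sigma$, with

$$
\Phi(u)=-\eta\int_Qu+\frac18\int_Q\int_QY(r-r')u(r)u(r')\,dr\,dr'. \tag{3.7}
$$

This functional is weakly continuous on $|u|\le1$, because its kernel can be approximated in $L^1$ by finite sums of products of continuous functions. Thus (2.5) applies.

Denote the minimum in (2.5) by $\mathcal M_N$. The upper and lower limits of $\Pi_A(\eta)$ both lie within $O(1/N)$ of $-\mathcal M_N/N^d$. Since $N$ is arbitrary, the limit $\Pi(\eta)$ exists and equals $-\lim_N\mathcal M_N/N^d$.

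To evaluate it, associate with $B$ the periodic extension $E$ of $Q\setminus B$, and let $\theta_E$ be its volume fraction. Passing from $B$ to $E$ changes the surface term by $O(N^{d-1})$. Extending one integration in (3.7) to $\mathbb R^d$ causes an error of the same order. The product $u(r)u(r')$ equals $m^2$ if $r$ and $r'$ lie in the same phase, and $-m^2$ otherwise. Hence

$$
\frac{\mathcal M_N}{N^d}=\frac{m^2a}8+\inf_{E\text{ of period }N}\big[I(E)-\eta m(2\theta_E-1)\big]+O(1/N).
$$

Every periodic set has arbitrarily large periods, so

$$
\Pi(\eta)=-\frac{m^2a}{8}+\max_{0\le\theta\le1}\big[\eta m(2\theta-1)-g(\theta)\big]. \tag{3.8}
$$

We next return to fixed density. For $\bar\sigma=2\rho-1=m(2\theta-1)\in[-m,m]$, the variational principle for (3.5) gives

$$
\ell\Delta=\sup_\eta\,[\eta\bar\sigma-\Pi_A(\eta)]-\frac{\ell\alpha}{8}\bar\sigma^2 . \tag{3.9}
$$

By convexity, $\Pi_A\to\Pi$ locally uniformly. Moreover, $\Pi(\eta)\ge m|\eta|-m^2a/8$. The maximizing $\eta$ therefore stays bounded when $\theta$ lies in a compact subset of $(0,1)$. On such a subset, the convexity of $g$ gives the uniform limit

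$$
\ell\Delta\to\frac{m^2a}{8}+g(\theta)-\frac{m^2a}{8}(2\theta-1)^2=e(\theta,\kappa).
$$

It remains to treat densities near $\rho_g$ or $\rho_l$, and densities outside $[\rho_g,\rho_l]$. As the trial state in (2.3), take the Gibbs state of the reference system at density $\rho$, for which $F_0=f_0$.

Inside the coexistence interval this state is $\theta\nu^++(1-\theta)\nu^-$, and its covariance is $m^2\theta(1-\theta)+G_{\nu^+}(x)$. Outside the interval, the GHS inequality bounds the covariance by $G_{\nu^+}(x)$. Since $G_{\nu^+}(x)\to0$ at infinity and $\ell A\to0$, we have $\ell\sum_xw(x)G_{\nu^+}(x)\to0$. Together with (3.3), this gives

$$
-o(1)\le\ell\Delta\le\tfrac12m^2a\,\theta(1-\theta)+o(1) \tag{3.10}
$$

uniformly in $\rho$. In view of (2.8), $\ell\Delta\to e$ uniformly on $0\le\rho\le1$, for each fixed $\kappa$.

### 3.3. Arbitrary screening length and the EOS

By (3.2), $\ell\Delta$ is Lipschitz in $\kappa$, with a constant independent of $\rho$ and of $A\le1$. The same is then true of $e$. In particular, the Coulomb limit $e(\theta,0)=\lim_{\kappa\to0}e(\theta,\kappa)$ is finite.

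Equicontinuity makes the convergence of section 3.2 uniform on every interval $0<\kappa\le\kappa_1$. For $\kappa\ge\kappa_1$, the left inequality in (3.2), together with (2.8), (3.3) and (3.10), places both $\ell\Delta$ and $e$ between $-o(1)$ and $m^2a(\kappa_1)/8+o(1)$. Letting $\kappa_1\to\infty$ completes the proof of (3.1).

A Legendre transform preserves a uniform error. The grand-canonical EOS is therefore

$$
P(\mu)=\max_\rho\Big[\mu\rho-f_0(\rho)-\tfrac12\alpha\rho^2-A^{1/d}e(\theta,\kappa)\Big]+o(A^{1/d}), \tag{3.11}
$$

uniformly in $\mu$ and $\gamma$.

At fixed $\kappa>0$ and for $\rho_g<\rho<\rho_l$, the convex functions $\ell(f-f_0)$ converge to $a\rho^2/2+e$. Their one-sided derivatives converge wherever $e_\theta=\partial e/\partial\theta$ exists, that is, at all but countably many densities. At these densities,

$$
\begin{aligned}
\mu&=\mu_0+\alpha\rho+A^{1/d}\,\frac{e_\theta}{m}+o(A^{1/d}),\\
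P&=P_0+\tfrac12\alpha\rho^2+A^{1/d}\Big(\frac{\rho\,e_\theta}{m}-e\Big)+o(A^{1/d}).
\end{aligned} \tag{3.12}
$$

The correction to the pressure is proportional to $\rho^2\partial_\rho(e/\rho)$, and $e$ vanishes at both ends of the coexistence interval. Hence the correction takes both signs.

We can also see why a small-amplitude expansion is unsuitable in this regime. By (3.1) and (3.3), the equilibrium states at a density $\rho_g<\rho<\rho_l$ satisfy $F_0(\nu)\to f_0(\rho)$. They therefore converge locally to $\theta\nu^++(1-\theta)\nu^-$. Let $A\to0$ and then $R\to\infty$. The density averaged over a ball of radius $R$ then takes only the values $\rho_g$ and $\rho_l$, and its variance is $(\rho-\rho_g)(\rho_l-\rho)$.

## 4. Explicit results for two model systems

### 4.1. Criterion for the gas–liquid separation

We fix $\lambda=A/\gamma^d=\kappa^{-d}$, which measures the first moment of the repulsion. For every unit vector $\hat n$,

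$$
\int|z\cdot\hat n|\,Y(z)\,dz=4c_d\lambda,\qquad c_2=1,\quad c_3=\pi .
$$

By (2.7) and (3.1), on $[\rho_g,\rho_l]$ the free energy is a linear function of $\rho$ plus $[g(\theta)+o(1)]/\ell$. The limiting isotherm is thus horizontal on this whole interval exactly when $g\equiv0$. We show that this holds *if and only if*

$$
\lambda\le\lambda_c(T)=\frac{\tau_*(T)}{c_d\,m(T)^2}. \tag{4.1}
$$

The argument is the standard comparison of a nonlocal perimeter with the local one (see, e.g., [14]). Let $\phi(z)$ be the fraction of points $r$ for which exactly one of $r$ and $r+z$ lies in $E$. Then $\mathcal N(E)=\frac12\int Y\phi$. Moreover, $\phi(z)$ is at most the integral of $|z\cdot\hat n|$ over $\partial E$, per unit volume. If $\mathcal P(E)$ denotes the boundary area per unit volume, it follows that

$$
I(E)\ge(\tau_*-c_dm^2\lambda)\,\mathcal P(E).
$$

Thus $g\equiv0$ for $\lambda\le\lambda_c$.

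For $\lambda>\lambda_c$, choose a rational direction with $\tau(\hat n)<c_dm^2\lambda$. Take slabs normal to $\hat n$ whose thickness and separation both equal $t$. They form a periodic set with $\phi(z)=|z\cdot\hat n|/t$ for $|z\cdot\hat n|\le t$. Hence

$$
I(E)\le\frac1t\Big[\tau(\hat n)-\frac{m^2}4\int_{|z\cdot\hat n|\le t}|z\cdot\hat n|\,Y(z)\,dz\Big], \tag{4.2}
$$

which is negative for large $t$. By convexity, $g<0$ on all of $(0,1)$.

This has a consequence for the exact isotherm. *For $\lambda>\lambda_c$ there is $c>0$ such that, for all small $A$, no density jump exceeds $m-c$.* Otherwise $f$ would be affine on a sequence of intervals with limiting length at least $m$. Since $f\to f_0$ uniformly, these intervals would converge to $[\rho_g,\rho_l]$. Then $g$ would be affine, which is a contradiction.

The zeroth moment of the total potential, $-8dJ+\alpha$, is negative for small $A$ on both sides of (4.1). A negative zeroth moment therefore does not guarantee gas–liquid separation.

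### 4.2. System 1: the three-dimensional lattice gas

For $\lambda\le\lambda_c$ we have $e=2\pi m^2\theta(1-\theta)/\kappa^2$ exactly. For all $\lambda\ge\lambda_c$, including the Coulomb limit,

$$
2\pi^{1/3}\,\theta(1-\theta)\le\frac{e(\theta,\kappa)}{(m\tau_*)^{2/3}}\le\Big(\frac{9\pi}{2}\Big)^{1/3}[\theta(1-\theta)]^{2/3}. \tag{4.3}
$$

The lower bound is the value at $\lambda=\lambda_c$, and it holds by monotonicity in $\kappa$.

For the upper bound, take slabs of period $D$ and bound their Yukawa energy by the Coulomb energy. Their energy density is then at most

$$
\frac{2\tau(\hat n)}{D}+\frac\pi6\,m^2\theta^2(1-\theta)^2D^2,
$$

and we optimize over $D$ and $\hat n$. At $\theta=1/2$ the two bounds in (4.3) are approximately $0.73$ and $0.96$.

The Kac limit of [9] is $\gamma\to0$ at fixed $\alpha$. In this limit $A\simeq\alpha\gamma^2/4\pi$ and $\kappa\to0$, so (3.1) gives

$$
f=f_0+\tfrac12\alpha\rho^2+\Big(\frac{\alpha}{4\pi}\Big)^{1/3}e(\theta,0)\,\gamma^{2/3}+o(\gamma^{2/3}). \tag{4.4}
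$$

In the cluster region, the first correction to the Lebowitz–Penrose formula is thus of order $\gamma^{2/3}$. This is much larger than the $\gamma^3$ ring correction of a homogeneous fluid [24].

Transitions between cluster phases are also constrained. Suppose that $f$ is affine on an interval of length $\delta\rho$. By (2.2) and the convexity of $f_0$, the value of $\Delta$ at the midpoint exceeds the mean of its end values by at least $\alpha(\delta\rho)^2/8$. We have $-CA\le\Delta\le C/\ell$, and $\alpha\ell\ge c/\kappa^2$ with $c>0$. Thus, for small $A$,

$$
\delta\rho\le C(T)\,\gamma A^{-1/3}. \tag{4.5}
$$

For example, when $\gamma=A^{2/5}$ all density jumps vanish as $A\to0$, although the zeroth moment tends to that of the pure attraction.

Finally, $\tau(e_1)\le2Jm^2$ at every temperature [25], while $\tau(\hat n)\to2J\sum_i|\hat n_i|$ as $T\to0$ [26]. Hence $\lambda_c\le2J/\pi$, and this value is approached at $T=0$. For $\lambda>2J/\pi$ the plateau is absent at every $T<T_c$. For $\lambda<2J/\pi$ the limiting isotherm has the plateau at low temperatures.

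### 4.3. System 2: the monolayer

Put $K=\beta J$ and $y=\sinh2K$. For $d=2$ we have $m=(1-y^{-4})^{1/8}$, and $\beta\tau$ is the support function of the region $\cosh x_1+\cosh x_2\le y+1/y$ [27]. Since $\cosh x_1+\cosh x_2\le1+\cosh|x|$, the minimum of $\tau$ is attained along an axis. There $\beta\tau$ equals $z=2K+\ln\tanh K$, so

$$
\lambda_c(T)=\frac{2J+T\ln\tanh(J/T)}{\big[1-\sinh^{-4}(2J/T)\big]^{1/4}} . \tag{4.6}
$$

This function decreases strictly from $2J$ at $T=0$ to $0$ at $T_c$. Indeed, $z<2K$ and $z\le\sinh z=(1-1/y)\cosh2K$, and therefore

$$
\frac{d\ln\lambda_c}{dK}=\frac{2+2/y}{z}-\frac1K-\frac{2\cosh2K}{y(y^4-1)}>\frac2y\Big[\frac1z-\frac{\cosh2K}{y^4-1}\Big]>0 .
$$

For the monolayer we can go beyond the limiting isotherm. *If $\lambda<\lambda_c(T)$, then for all sufficiently small $A$ two phases coexist at $\mu=\mu_0+\alpha/2$, and their densities tend to $\rho_g$ and $\rho_l$ as $A\to0$.*

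The proof is a Peierls argument. The repulsion is negligible in a thin corridor around a contour, so there the contour costs its full surface tension. Outside the corridor, the repulsion acts on block magnetizations of size at most about $m$.

**Contours.** Let $\pi_\Lambda$ be the Gibbs measure of (3.5) at $h=0$ in a square $\Lambda$. We use plus boundary conditions for the attraction, and set the spins outside $\Lambda$ to zero in $W$.

Domain walls are split into contours by a fixed rule, which pairs the four dual edges at a vertex into two corners. Let $\bar\Gamma$ consist of the edges of a contour $\Gamma$, together with all edges at those vertices where $\Gamma$ does not follow this pairing. The other contours of the configuration avoid $\bar\Gamma$.

Flipping the spins in the interior $V$ of $\Gamma$ erases $\Gamma$. The bonds crossed by $\bar\Gamma$ form a connected graph. Hence the flipped configuration $\sigma^\Gamma$ belongs to the event $\mathcal C_\Gamma$ that all spins at the ends of these bonds are equal. With $t=e^{-2K}$,

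$$
\pi_\Lambda(\sigma)=t^{|\Gamma|}e^{-\beta X}\pi_\Lambda(\sigma^\Gamma),\qquad X=\frac12\sum_{x\in V,\,x'\notin V}w(x-x')\sigma_x\sigma_{x'}. \tag{4.7}
$$

Fix a large integer $b$, and call $\Gamma$ large if its diameter exceeds $2b$. Start from its lexicographically first vertex $x_1$, which it visits only once, and follow it counterclockwise. Let $x_{i+1}$ be the first vertex after $x_i$ at distance at least $b$ from $x_i$, and stop on returning to $x_1$.

This defines a skeleton $S=(x_1,\dots,x_j)$ with $j\ge2$. We put $x_{j+1}=x_1$. The closed polygon through $S$ has a length $\mathcal L$ with $bj/2\le\mathcal L\le(b+1)j$.

We also use blocks of side $k$, and take $\Lambda$ to be a union of squares of side $bk$. Below, $C$ is independent of $b$, $k$, $A$ and $\Lambda$. The symbol $o(j)$ means $j$ times a quantity that vanishes as $A\to0$ at fixed $b$ and $k$, uniformly in $\Lambda$, $\Gamma$ and $\sigma$. Recall that $\alpha\to0$.

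**The repulsion.** Choose $\varepsilon>0$ such that $m_\varepsilon^2=(m+\varepsilon)^2+4\varepsilon$ satisfies $\lambda m_\varepsilon^2<\tau_*$. Call a block $B$ bad if its mean spin obeys $|m_B|>m+\varepsilon$.

In the Ising model, the probability of a bad block tends to zero as $k\to\infty$, uniformly in the boundary condition. This follows from the exponential Chebyshev inequality, because the slopes of the pressure at $h=0$ are $\pm m$. The term $W$ changes conditional probabilities in a block by a factor of at most $e^{C\alpha k^2}$. We can therefore fix $k$ such that, for small $A$, each block is bad with probability at most $\varepsilon$, conditionally on all the spins outside it.

Let $V'$ be the union of the blocks whose centres have odd winding number with respect to the polygon. It differs from $V$ by at most $C(b+k)^2j$ sites. Replacing $V$ by $V'$ thus changes $X$ by $o(j)$.

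Consider the sites $x$ for which the segment $[x,x+v]$ meets a side $s$ of the polygon. They lie in a parallelogram, so their number is at most $|v\wedge s|+C(|v|+b)$. We have $\sum_vw(v)|v\wedge s|=(4\lambda+o(1))|s|$ and $\sum_v|v|w(v)\le C$. Therefore

$$
M=\sum_{x\in V',\,x'\notin V'}w(x-x')\le2\lambda\mathcal L+Cj . \tag{4.8}
$$

We may also replace each spin in $X$ by its block average, with an error $o(j)$. Indeed, at most $C_{b,k}|v|j$ pairs at separation $v$ straddle the boundary of $V'$. The oscillation of $w$ over a distance $3k$ around $v$, multiplied by $|v|$ and summed over $v$, is at most $C_k(A+\alpha+\gamma)$, which tends to zero.

Let $\omega_B$ be the part of $M$ that involves the block $B$, and let $\xi_B$ be the indicator that $B$ is bad. Then $\omega_B\le\alpha k^2$ and $\sum_B\omega_B=2M$. Since $|m_Bm_{B'}|\le(m+\varepsilon)^2+\xi_B+\xi_{B'}$,

$$
2|X|\le(m+\varepsilon)^2M+\sum_B\omega_B\xi_B+o(j).
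$$

Put $q=1/(\alpha k^2)$. Successive conditioning, together with $e^x-1\le2x$ on $[0,1]$, gives $\langle e^{q\sum\omega_B\xi_B}\rangle\le e^{4\varepsilon qM}$. Thus $\sum_B\omega_B\xi_B\le4\varepsilon M+j$, except on an event that depends only on $S$ and has probability at most $e^{-qj}$. Outside this event,

$$
|X|\le\lambda m_\varepsilon^2\,\mathcal L+Cj . \tag{4.9}
$$

**The corridor.** Let $D\subset\Lambda$ be the union of the squares of the grid of mesh $b$ that come within a distance $b+3$ of $S$. It consists of at most $Cj$ squares, and so it has at most $Cj$ holes.

Conditionally on the spins outside $D$, removing $W$ changes probabilities by a factor of at most $e^{C\alpha|D|}=e^{o(j)}$. The event $\mathcal C_\Gamma$ is the union of an increasing event (all plus) and a decreasing event (all minus). By the FKG inequality and the spin-flip symmetry, each of them has conditional Ising probability at most that of the all-plus event in $D$ with plus boundary conditions.

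Let $\mathcal B$ be the set of dual edges that cross bonds touching $D$. Let $Z(\mathcal B)$ be the sum of $t^{\text{number of edges}}$ over the even subgraphs of $\mathcal B$. The last probability is at most $Z(\mathcal B\setminus\bar\Gamma)/Z_D^+$, where $Z_D^+$ is the corresponding sum over wall configurations with plus boundary conditions.

An even subgraph of $\mathcal B$ is the wall configuration for some choice of one sign in each hole of $D$. By the high-temperature expansion, the partition function for each choice is at most $Z_D^+$. Hence $Z(\mathcal B)\le2^{Cj}Z_D^+$, and

$$
\pi_\Lambda(\mathcal C_\Gamma)\le C^j\,\frac{Z(\mathcal B\setminus\bar\Gamma)}{Z(\mathcal B)}. \tag{4.10}
$$

We now use the random-line inequality of Pfister and Velenik [28],

$$
\sum_{\Gamma\text{ with skeleton }S}t^{|\Gamma|}\,\frac{Z(\mathcal B\setminus\bar\Gamma)}{Z(\mathcal B)}\le e^{-\beta\tau_*\mathcal L}. \tag{4.11}
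$$

We recall why it holds for any finite $\mathcal B$. Explore $\Gamma$ from $x_i$ to $x_{i+1}$, testing at each vertex first the edge prescribed by the pairing. All tested edges belong to $\bar\Gamma$. The weight of $\Gamma$ is therefore at most the product of the analogous weights of its pieces, each computed in the graph from which the previously tested edges have been removed.

Now sum over the pieces, from the last to the first. Each sum is at most the pair correlation of the dual Ising model on the remaining graph. By the Griffiths inequality and duality, this is at most $e^{-\beta\tau_*|x_{i+1}-x_i|}$, which proves (4.11).

**Summation.** Combining (4.7) with (4.9)–(4.11), we find

$$
\pi_\Lambda(\text{some contour has skeleton }S)\le e^{-qj}+C^j\exp\big[-\beta(\tau_*-\lambda m_\varepsilon^2)\,bj/2\big]. \tag{4.12}
$$

At most $(Cbj)^2(Cb)^j$ skeletons with $j$ points belong to contours that surround a given site. Moreover, $q\to\infty$ as $A\to0$. Summing over $j\ge2$, we see that for large $b$ and $A<A_0(b)$ a large contour surrounds the site with probability at most $\epsilon_b$. This bound is independent of $\Lambda$, and $\epsilon_b\to0$ as $b\to\infty$.

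Let $\chi_b(x)$ be $\sigma_x$ multiplied by $-1$ for each contour of diameter at most $2b$ that surrounds $x$. This observable is local and odd under the spin flip. It equals $1$ unless a large contour surrounds $x$.

We average $\pi_\Lambda$ over translations and take a limit along squares of side $r!$, $r\to\infty$. This gives a translation-invariant Gibbs state $\nu_A$ with $\langle\chi_b\rangle\ge1-2\epsilon_b$ for every large $b$ such that $A<A_0(b)$.

Since $\alpha\to0$, every limit point of $\nu_A$ as $A\to0$ is a translation-invariant Ising Gibbs state. It thus has the form $\vartheta\nu^++(1-\vartheta)\nu^-$. As $\chi_b$ is odd, $|2\vartheta-1|\ge1-2\epsilon_b$ for every large $b$, so $\vartheta$ is $0$ or $1$.

Therefore $|\langle\sigma_0\rangle_{\nu_A}|\to m$. The state $\nu_A$ and its spin-flipped image are the two coexisting phases, which completes the proof.

## 5. Summary

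We have derived the EOS of the SALR lattice gas for weak repulsion, equations (3.1), (3.11) and (3.12). The free energy and the grand-canonical pressure are exact to order $A^{1/d}$ at all densities and for all screening lengths, at any fixed temperature below $T_c$. No ordered structure has to be assumed. The short-range fluctuations enter the correction only through $m$ and $\tau$. The sum over mesoscopic configurations reduces to the variational problem (2.6).

The result also answers, for this model, the question about gas–liquid separation raised in [4]. The deciding quantity is the first moment of the repulsion, compared with $\tau_*/m^2$. For a monolayer with $A/\gamma^2<2J$, equation (4.6) defines a single temperature. Below it, gas and liquid coexist for all small $A$. Between it and $T_c$, patterns on the scale $\ell$ have a lower free energy than the separated phases. This agrees with the first of the three scenarios proposed in [4], apart from the periodicity of the cluster phase, which we have not examined.

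Several limitations remain. The proof concerns a lattice gas, so it gives no numbers for the two hard-sphere potentials of [4]. It gives no rate for the error in (3.1). Above the threshold, $e$ is determined by (2.6) and bounded by (4.3), but we have not identified the minimizing shapes. In three dimensions, the plateau below the threshold is established for the limiting isotherm only. Proving coexistence there at nonzero $A$, up to the same threshold, would require a replacement for the planar inequality (4.11).
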